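\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{array,booktabs}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=.4em}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Av}{Av}
\newcommand{\Om}{\Omega}
\newcommand{\V}{\mathcal V}
\newcommand{\PP}{\mathcal P}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[Extreme central derivatives of quadratic twists]
{Extreme central derivatives of quadratic twists and a conjecture of Lang}
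\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
We consider the twists of a fixed holomorphic newform $f$ by quadratic
characters of prime conductor $\ell$. Assuming GRH, we show that the
twists with root number $-1$ satisfy
\[
 \max_{X<\ell\leq2X}L'\left(\tfrac12,f\otimes\chi_\ell\right)
 \geq\exp\left\{\left(\sqrt{\tfrac25}+o(1)\right)
       \sqrt{\frac{\log X\log_3X}{\log_2X}}\right\}.
\]
This exceeds the earlier bounds by a factor of order $\sqrt{\log_3X}$ in
the exponent. More precisely, for any constant of absolute value less
than $\sqrt{2/5}$, the corresponding size is taken by $X^{1-o(1)}$ twists,
up to a power of $\log X$. Similar results hold for all higher derivatives.
Together with the Birch--Swinnerton-Dyer formula in rank one, this
disproves under GRH the explicit form of Lang's 1983 conjecture on the
product of the regulator and the order of the Tate--Shafarevich group.
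Counterexamples occur among the twists of every elliptic curve over
$\mathbb Q$. The proof computes no moment of the $L$-functions. It uses a
long resonator as a weight in the one-level density of their zeros.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the largest central derivatives in a family of
quadratic twists of a modular $L$-function. For elliptic curves these
numbers measure heights of rational points and orders of
Tate--Shafarevich groups. Long resonators give the best known large values
of quadratic Dirichlet $L$-functions, but the argument does not carry over
to degree two: the approximate functional equation is then as long as the
family, and the weighted first moment is out of reach even under GRH. We
replace that moment by a weighted count of zeros near the central point.
This gives values of the size found by Bondarenko and Seip for
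$\zeta(s)$, and it allows us to prescribe the value up to a logarithmic
factor.

Let $f$ be a fixed holomorphic newform of even weight $k$, level $N_f$ and
trivial character. Its Hecke eigenvalues $\lambda(n)$ are real, and we
normalize them so that $|\lambda(p)|\leq2$. The letters $p$ and $\ell$
always denote primes. For $\ell\nmid2N_f$, put
\[
 \chi_\ell(n)=\left(\frac n\ell\right),\qquad
 L_\ell(s)=L(s,f\otimes\chi_\ell)
          =\sum_{n\geq1}\frac{\lambda(n)\chi_\ell(n)}{n^s}.
\]
Fix a multiple $q$ of $8N_f$, let $\Om$ be the set of primes in one reduced
residue class modulo $q$, and let $\Om(X)=\Om\cap(X,2X]$. All twists with
$\ell\in\Om$ have the same root number $\epsilon_\Om$, and either sign can
be obtained by a choice of the class. See Section~\ref{sec:family}.

By \textup{GRH}$_f$ we mean the Riemann hypothesis for Dirichlet
$L$-functions and for the functions $L_\ell(s)$. With $\log_2X=\log\log X$
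and $\log_3X=\log\log_2X$, define
\[
 \V(X)=\sqrt{\frac{\log X\log_3X}{\log_2X}},\qquad
 c_r=\sqrt{\frac{4r-2}{2r+3}}\quad(r\geq1).
\]

\begin{theorem}\label{thm:main}
Assume \textup{GRH}$_f$. Fix an integer $r\geq1$, and suppose that
$\epsilon_\Om=(-1)^r$.
\begin{enumerate}
\item As $X\to\infty$,
\[
 \max_{\ell\in\Om(X)}L_\ell^{(r)}(\tfrac12)\geq\exp\{(c_r+o(1))\V(X)\}.
\]
\item For every fixed $0<c<c_r$ there is a constant $C$ with the following
property. If $X$ is sufficiently large and $v$ is any real number with
$|v|\leq c\V(X)$, then some $\ell\in\Om(X)$ satisfies
\begin{equation}\label{eq:window}
 e^v(\log X)^{-C}\leq L_\ell^{(r)}(\tfrac12)\leq e^v(\log X)^{C}.
\end{equation}
\item If in addition $c<1$, then \eqref{eq:window} holds for at least
$X^{1-1/\log_3X}$ primes $\ell\in\Om(X)$.
\end{enumerate}
\end{theorem}

Here $c_1=\sqrt{2/5}$ and $c_2=\sqrt{6/7}$, so the extra condition in
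(iii) is automatic for $r\leq2$. Negative $v$ gives values which are
extremely small and nonzero. The theorem does not cover the central value
itself, for the reason given in Remark~\ref{rem:r-zero}.

Our main application is to a conjecture of Lang. Let $E$ be the elliptic
curve $y^2=x^3+ax+b$ with $a,b\in\mathbb Z$. Denote its conductor by
$N_E$, its rank by $g$, its regulator by $\Reg(E)$ and its
Tate--Shafarevich group by $\Sha(E)$. Put $H(E)=\max(|a|^3,b^2)$. Lang
\cite[Conjecture~1]{Lang} conjectured that
\begin{equation}\label{eq:lang}
 |\Sha(E)|\Reg(E)\leq C_1H(E)^{1/12}N_E^{\eps(N_E)}(C_2\log N_E)^g
\end{equation}
with absolute constants $C_1,C_2$ and a function $\eps(N)\to0$. He
proposed for this function the explicit form
\begin{equation}\label{eq:lang-explicit}
 \eps(N)=C_3(\log N\log_2N)^{-1/2}.
\end{equation}
Then $N^{\eps(N)}=\exp(C_3\sqrt{\log N/\log_2N})$. This is exactly the
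scale of the large values previously known. As $C_3$ is unspecified, those
values are consistent with the conjecture.

Write $\ell^*=(-1)^{(\ell-1)/2}\ell$, and let $E_\ell$ be the quadratic
twist $y^2=x^3+a\ell^2x+b(\ell^*)^3$. If $L(E_\ell,s)$ has a simple zero at
$s=1$, then $E_\ell$ has rank one and $\Sha(E_\ell)$ is finite, by
Gross--Zagier \cite{GrossZagier} and Kolyvagin \cite{Kolyvagin}. The
Birch--Swinnerton-Dyer formula then reads
\begin{equation}\label{eq:bsd}
 L'(E_\ell,1)=\frac{\varpi(E_\ell)\,\mathrm{Tam}(E_\ell)}
                   {|E_\ell(\mathbb Q)_{\rm tors}|^2}\,
              |\Sha(E_\ell)|\Reg(E_\ell),
\end{equation}
where $\varpi$ is the real period and $\mathrm{Tam}$ is the product of the
Tamagawa numbers. A proof of this formula for all elliptic curves over
$\mathbb Q$ of Selmer corank at most one, which covers the present case,
is given in the recent preprint \cite{OpenAI}. We use \eqref{eq:bsd} only
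in the next corollary, and we list it there as an input.

\begin{corollary}\label{cor:lang}
Let $E$ be any elliptic curve over $\mathbb Q$, with associated newform
$f$. Assume \textup{GRH}$_f$, and the formula \eqref{eq:bsd} for the twists
of analytic rank one. Fix $0<c<1/\sqrt5$. For large $X$, there are at least
$X^{1-1/\log_3X}$ primes $\ell\in(X,2X]$ such that $E_\ell$ has rank one
and
\[
 |\Sha(E_\ell)|\Reg(E_\ell)\geq H(E_\ell)^{1/12}\exp\{c\V(N_{E_\ell})\}.
\]
In particular, there are no constants $C_1,C_2,C_3$ for which
\eqref{eq:lang} holds with the function \eqref{eq:lang-explicit}.
\end{corollary}

\begin{proof}
Let $\Delta=-16(4a^3+27b^2)$, and take $\ell>|\Delta|$. The substitution
$x\mapsto\ell x$ shows that the integral of $|dx/2y|$ over
$E_\ell(\mathbb R)$ is $\ell^{-1/2}$ times the same integral for one of the
two fixed curves $y^2=x^3+ax\pm b$. A N\'eron differential of $E_\ell$ is
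$d\cdot dx/2y$ for a positive integer $d$ with $d^{12}\mid\Delta\ell^6$.
Hence $d$ is bounded and $\varpi(E_\ell)\asymp_E\ell^{-1/2}$. The Tamagawa
number at $p$ is $1$ unless $p\mid\Delta\ell$, and it is at most
$\max\{4,\operatorname{ord}_p(\Delta\ell^6)\}$ by the theorem of Kodaira
and N\'eron. The torsion subgroup has order at most $16$ by Mazur's
theorem. For these two facts see
\cite[Theorems~VII.6.1 and VIII.7.5]{Silverman}. Since
$H(E_\ell)=\ell^6H(E)$ and $L'(E_\ell,1)=L_\ell'(1/2)$, formula
\eqref{eq:bsd} gives
\[
 |\Sha(E_\ell)|\Reg(E_\ell)\asymp_E H(E_\ell)^{1/12}L_\ell'(\tfrac12)
\]
for every twist of analytic rank one.

Choose $\Om$ with $\epsilon_\Om=-1$, and choose $c'$ with
$\sqrt2\,c<c'<c_1$. Apply Theorem~\ref{thm:main}(iii) with $r=1$ and
$v=c'\V(X)$. The resulting twists have analytic rank one. As
$N_{E_\ell}=N_E\ell^2$, we have $\V(N_{E_\ell})=(\sqrt2+o(1))\V(X)$, and
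the lower bound follows. The last assertion holds because
$\V(N)/\sqrt{\log N/\log_2N}\to\infty$.
\end{proof}

The qualitative conjecture, which asks only that $\eps(N)\to0$, is not
contradicted. The corollary shows that any admissible function has
\[
 \limsup_{N\to\infty}\ \eps(N)\sqrt{\frac{\log N\log_2N}{\log_3N}}
 \geq\frac1{\sqrt5}.
\]

There is also a consequence for Heegner points which does not need
\eqref{eq:bsd}. If $\ell\equiv-1\pmod{8N_E}$, then every prime dividing
$N_E$ splits in $K_\ell=\mathbb Q(\sqrt{-\ell})$. Fix a modular
parametrization of $E$, and let $y_\ell\in E(K_\ell)$ be the trace of a
Heegner point of discriminant $-\ell$.

\begin{corollary}\label{cor:heegner}
Suppose that $L(E,1)\neq0$, and assume \textup{GRH}$_f$ for the newform of
$E$. Fix $0<c<\sqrt{2/5}$. For large $X$, at least $X^{1-1/\log_3X}$ primes
$\ell\equiv-1\pmod{8N_E}$ in $(X,2X]$ satisfy
\[
 \widehat h(y_\ell)\geq\sqrt\ell\,\exp\{c\V(X)\},
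\]
where $\widehat h$ is the N\'eron--Tate height.
\end{corollary}

\begin{proof}
The form $f$ has root number $+1$, and $\chi_\ell(-N_E)=-1$ on this residue
class. Thus $\epsilon_\Om=-1$. The Gross--Zagier formula \cite{GrossZagier}
gives $\widehat h(y_\ell)\asymp_E\sqrt\ell\,L(E,1)L_\ell'(1/2)$. Now use
Theorem~\ref{thm:main}(iii) with $r=1$ and $v=c'\V(X)$, where $c<c'<c_1$.
\end{proof}

\subsection{Earlier work}

Hoffstein and Lockhart \cite{HoffsteinLockhart}, extending an idea of
Heath-Brown, obtained large central values of quadratic twists of modular
$L$-functions. The resonance method of Soundararajan \cite{Sound2008}
produces values whose logarithm has order $\sqrt{\log X/\log_2X}$. It was
applied to these twists by Gun, Kohnen and Soundararajan \cite{GKS}. Hua
and Huang \cite{HuaHuang} and Hua \cite{Hua} treated almost prime twists of
elliptic curves and drew consequences for Tate--Shafarevich groups. The
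work closest to Theorem~\ref{thm:main} is that of Hamdar and Leung
\cite{HamdarLeung}, who used the same method for central derivatives of any
fixed order and for heights of Heegner points. We raise the scale to
$\V(X)$, at the cost of assuming GRH.

Bondarenko and Seip \cite{BondarenkoSeip} discovered the scale $\V$ for the
Riemann zeta function, and de la Bret\`eche and Tenenbaum
\cite{BretTenenbaum} improved the constant. Darbar and Maiti
\cite{DarbarMaiti} reached it for quadratic Dirichlet $L$-functions by
using GRH to average characters against a long resonator. We average in the
same way, and our coefficients are those of Bondarenko and Seip multiplied
by $\lambda(p)$. Dong and Liu \cite{DongLiu} showed, for quadratic Hecke
characters, that the small fourth moment of a sparse resonator yields
$X^{1-o(1)}$ large values. We use their idea for assertion (iii). In degree
two, Dong and Li \cite{DongLi} have obtained small central values of prime
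twists on the scale $\V(X)$ under GRH. Large values raise a different
difficulty, because a zero near the central point can cancel the gain from
the small primes. Table~\ref{tab:comparison} lists the results that we
compare. All of them lie well below the maximum predicted by Farmer, Gonek
and Hughes \cite{FGH}, whose logarithm has order $\sqrt{\log X\log_2X}$.

\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\caption{Extreme values in families of quadratic twists. The last column
gives the order of the logarithm of the value.}
\label{tab:comparison}
\begin{tabular}{@{}llll@{}}
\toprule
Reference & Degree & Quantity & Scale\\
\midrule
\cite{DarbarMaiti,DongLiu} & one & Large central values & $\V(X)$\\
\cite{GKS,HuaHuang,Hua} & two & Large central values
  & $\sqrt{\log X/\log_2X}$\\
\cite{DongLi} & two & Small central values & $-\V(X)$\\
\cite{HamdarLeung} & two & Large central derivatives
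  & $\sqrt{\log X/\log_2X}$\\
Theorem~\ref{thm:main} & two & Prescribed central derivatives
  & $\pm\V(X)$\\
\bottomrule
\end{tabular}
\end{table}

Our treatment of the zeros follows Radziwi\l\l{} and Soundararajan
\cite{RadziwillSound}. They weighted the one-level density of Goldfeld
\cite{Goldfeld} and Heath-Brown \cite{HeathBrown} by fixed powers of a prime
sum, and so proved that many central values have their expected typical
size. Wong \cite{Wong} extended this to first derivatives. We take from
\cite{RadziwillSound} the comparison of $\log L$ with a prime sum and the
use of the Fej\'er kernel to control its error. The difference is in the
weight, which here is concentrated on the exceptional twists that we wish
to find.

\subsection{Outline of the proof}

Under GRH, $\log L_\ell^{(r)}(1/2)$ is close to a short sum $P(\ell)$ over
primes, provided that at most $r$ zeros are very near $1/2$ and that the
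neighbouring zeros do not cluster. For a given $v$, we construct a
resonator $R$ such that $P(\ell)$ concentrates at $v$ under the weight
$R(\ell)^2$. If the coefficients of $R^2$ are allowed to have total
absolute value $X^{\beta+o(1)}$, then $|v|$ can be nearly
$2\sqrt\beta\,\V(X)$.

We must then show that the zeros behave well on a positive proportion of
this weight. The explicit formula with primes up to $X^\nu$ bounds the
weighted mean number of zeros very near $1/2$ by
\[
 \frac2\nu+\frac12+o(1).
\]
The resonator changes this mean by only $o(1)$, since its primes are at
most $(\log X)^2$ and each is biased very slightly. By the functional
equation, more than $r$ such zeros means at least $r+2$. It is therefore
enough that $\nu>4/(2r+3)$. The character averages require
$\beta+\nu/2<1/2$, and these two inequalities give the constant $c_r$.

Section~\ref{sec:family} describes the family and its character averages.
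The estimates for individual $L$-functions are in
Section~\ref{sec:analytic}. We construct the resonator in
Section~\ref{sec:resonator} and prove Theorem~\ref{thm:main} in
Section~\ref{sec:proof}.

All asymptotic statements refer to $X\to\infty$. Constants may depend on
$f$, $q$, $r$ and the fixed parameters $c,\beta,\nu$, but never on $\ell$
or $v$. Zeros are counted with multiplicity.

\section{The family and its character averages}\label{sec:family}

We first recall the standard facts that we need. They may be found in
\cite[Chapters~5 and~14]{IK}. For $\ell\nmid2N_f$, put
\[
 G_\ell(s)=\left(\frac{\ell\sqrt{N_f}}{2\pi}\right)^s
           \Gamma\left(s+\frac{k-1}2\right),\qquad
 \Lambda_\ell(s)=G_\ell(s)L_\ell(s).
\]
The function $\Lambda_\ell$ is entire of order one, and
\begin{equation}\label{eq:functional}
 \Lambda_\ell(s)=\epsilon_f\chi_\ell(-N_f)\Lambda_\ell(1-s),
\end{equation}
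where $\epsilon_f=\pm1$ is the root number of $f$. By quadratic reciprocity,
$\chi_\ell(-N_f)$ depends only on $\ell$ modulo $4N_f$. It takes both values
because $-N_f$ is not a square. This justifies the statements about
$\epsilon_\Om$ in the introduction.

For $\Re s>1$ we have
\[
 -\frac{L_\ell'}{L_\ell}(s)=\sum_{n\geq1}\frac{\Lambda_f(n)\chi_\ell(n)}{n^s}.
\]
Here $\Lambda_f$ is supported on prime powers and
$|\Lambda_f(p^j)|\leq2\log p$. If $p\nmid N_f$, then
$\Lambda_f(p)=\lambda(p)\log p$ and
$\Lambda_f(p^2)=(\lambda(p)^2-2)\log p$. The prime number theorem for the
Rankin--Selberg $L$-function of $f$ states that
\begin{equation}\label{eq:rankin}
 \sum_{p\leq y}\lambda(p)^2\log p\sim y\qquad(y\to\infty).
\end{equation}

For a function $F$ on $\Om(X)$, define
\[
 \Av(F)=\frac{\varphi(q)}X\sum_{\ell\in\Om(X)}F(\ell)\log\ell.
\]
We compare this average with a random model. Let $\xi_p$, for $p\leq X$ and
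$p\nmid q$, be independent uniform signs, and let $\E$ denote expectation.
Using $\xi_p^2=1$, we write each real polynomial in these signs uniquely as
\[
 F=\sum_nF_n\xi(n),\qquad \xi(n)=\prod_{p\mid n}\xi_p,
\]
where $n$ is squarefree. Put $\|F\|=\sum_n|F_n|$, so that
$\|F_1F_2\|\leq\|F_1\|\,\|F_2\|$. For $\ell\in\Om(X)$, let $F(\ell)$ be the
value of $F$ at $\xi_p=\chi_\ell(p)$. These values are signs because
$\ell>X$. We call $F$ \emph{admissible} if $F_n=0$ whenever
$\log n>(\log X)^3$.

\begin{proposition}\label{prop:average}
Assume the Riemann hypothesis for Dirichlet $L$-functions. Every admissible
polynomial $F$ satisfies
\[
 \Av(F)=\E F+O\bigl(\|F\|X^{-1/2}(\log X)^6\bigr).
\]
\end{proposition}

\begin{proof}
By linearity we may take $F=\xi(n)$, where $n$ is squarefree and coprime to
$q$. Let $\ell_0$ represent the class $\Om$. Then
\[
 \Av(\xi(n))=\frac1X\sum_{\psi\bmod q}\overline{\psi(\ell_0)}
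   \sum_{X<\ell\leq2X}\psi(\ell)\left(\frac{4n}\ell\right)\log\ell.
\]
The product $\psi(\cdot)(4n/\cdot)$ is a Dirichlet character modulo $nq$. If
$n>1$, its conductor is divisible by the primes of $n$, since they are odd
and do not divide $q$. It is therefore principal only when $n=1$ and $\psi$
is principal. For a character $\chi$ modulo $m$, the hypothesis gives
\[
 \sum_{p\leq y}\chi(p)\log p
 =y\one_{\chi\text{ principal}}+O\bigl(y^{1/2}\log^2(my)\bigr);
\]
see \cite[Theorem~13.7]{MV}. Since $\log n\leq(\log X)^3$ and
$\E\xi(n)=\one_{n=1}$, the result follows.
\end{proof}

\section{The explicit formula and central derivatives}\label{sec:analytic}

In this section we assume \textup{GRH}$_f$ and fix $0<\nu<1$. We write the
zeros of $\Lambda_\ell$ as $1/2+i\gamma$. By \eqref{eq:functional}, their
ordinates are symmetric about $0$. Two estimates are needed. The first
counts the zeros near the centre by a prime sum. The second shows that these
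zeros are the only obstruction to approximating a central derivative by a
short Euler product.

For $X^{\nu/4}\leq x\leq X^\nu$, put
\[
 D_x(\ell)=\sum_\gamma
   \left(\frac{\sin(\frac12\gamma\log x)}{\frac12\gamma\log x}\right)^2,
 \qquad
 Q_x=\sum_{\substack{p\leq x\\p\nmid q}}\frac{\lambda(p)\log p}{\sqrt p}
       \left(1-\frac{\log p}{\log x}\right)\xi_p.
\]
A zero with $\gamma=0$ contributes $1$ to $D_x(\ell)$, and all terms of this
sum are nonnegative.

\begin{lemma}\label{lem:explicit}
Uniformly for $\ell\in\Om(X)$ and $X^{\nu/4}\leq x\leq X^\nu$,
\[
 D_x(\ell)=\frac{2\log X}{\log x}+\frac12-\frac{2Q_x(\ell)}{\log x}+o(1).
\]
\end{lemma}

\begin{proof}
The test function is
\[
 \phi(t)=\left(\frac{\sin(\frac12t\log x)}{\frac12t\log x}\right)^2
 =\frac1{\log x}\int_{-\log x}^{\log x}
    \left(1-\frac{|y|}{\log x}\right)e^{ity}\,dy.
\]
The explicit formula for this kernel, as in \cite[Section~5.5]{IK} and
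\cite[Section~5]{RadziwillSound}, is
\[
 D_x(\ell)=\frac1\pi\int_{-\infty}^\infty
     \phi(t)\Re\frac{G_\ell'}{G_\ell}(\tfrac12+it)\,dt
 -\frac2{\log x}\sum_{n\leq x}\frac{\Lambda_f(n)\chi_\ell(n)}{\sqrt n}
     \left(1-\frac{\log n}{\log x}\right).
\]
We have $(G_\ell'/G_\ell)(1/2+it)=\log X+O(\log(2+|t|))$ and
$\int\phi=2\pi/\log x$. Since $\phi(t)\ll\min\{1,(t\log x)^{-2}\}$, the
first term is $(2\log X+O(1))/\log x$.

In the sum over $n$, the primes not dividing $q$ give $Q_x(\ell)$. The
powers of primes dividing $q$, and all $p^j$ with $j\geq3$, give $O(1)$. For
the remaining squares we have $\chi_\ell(p^2)=1$. By \eqref{eq:rankin}, the
ordinary prime number theorem and partial summation,
\[
 \sum_{\substack{p\leq\sqrt x\\p\nmid q}}\frac{(\lambda(p)^2-2)\log p}p
 \left(1-\frac{2\log p}{\log x}\right)=-\left(\frac14+o(1)\right)\log x.
\]
Multiplication by $-2/\log x$ produces the term $1/2$.
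\end{proof}

Next put $z=X^{\nu/2}$ and $u=1/\log z$, and define
\begin{equation}\label{eq:P}
 P=\sum_{\substack{p\leq z\\p\nmid q}}a_p\xi_p,\qquad
 a_p=\frac{\lambda(p)}{p^{1/2+u}}(1-u\log p),\qquad
 B(\ell)=\sum_\gamma\frac{u^2}{u^2+\gamma^2}.
\end{equation}
We say that a zero is \emph{low} if $|\gamma|\leq\eta$, where
$\eta=(\log X)^{-2}$.

\begin{lemma}\label{lem:derivative}
The following hold for large $X$, uniformly for $\ell\in\Om(X)$.
\begin{enumerate}
\item The number $L_\ell(1/2+u)$ is positive, and
\[
 \log L_\ell(\tfrac12+u)=P(\ell)+O(B(\ell)+\log_2X).
\]
\item Suppose that $\epsilon_\Om=(-1)^r$ and that $\Lambda_\ell$ has at most
$r$ low zeros. Then $L_\ell^{(r)}(1/2)$ is positive, and
\[
 \log L_\ell^{(r)}(\tfrac12)=P(\ell)+O\bigl((1+B(\ell))\log_2X\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be the order of vanishing at $1/2$. The function
$\Lambda_\ell(1/2+s)$ has order one and is even or odd. Its Hadamard product
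is therefore
\begin{equation}\label{eq:hadamard}
 \Lambda_\ell(\tfrac12+s)=A_\ell s^m
     \prod_{\gamma>0}\left(1+\frac{s^2}{\gamma^2}\right).
\end{equation}
The Euler product is positive for large real $s$, so $A_\ell>0$. Hence
$L_\ell(\sigma)>0$ for $\sigma>1/2$. Logarithmic differentiation gives
$u(\Lambda_\ell'/\Lambda_\ell)(1/2+u)=B(\ell)$. Since $u\log X=2/\nu$, we
deduce that
\begin{equation}\label{eq:logder}
 u\frac{L_\ell'}{L_\ell}(\tfrac12+u)=B(\ell)+O(1).
\end{equation}

For (i) we use Selberg's identity in the form given in
\cite[Lemma~1]{SoundMoments} and \cite[Section~4]{RadziwillSound}. For
$\sigma>1/2$ it states that
\[
 -\frac{L_\ell'}{L_\ell}(\sigma)
 =\sum_{n\leq z}\frac{\Lambda_f(n)\chi_\ell(n)}{n^\sigma}(1-u\log n)
  +u\left(\frac{L_\ell'}{L_\ell}\right)'(\sigma)
  +u\sum_\rho\frac{z^{\rho-\sigma}}{(\rho-\sigma)^2}+O(uz^{-\sigma}),
\]
where $\rho=1/2+i\gamma$. It is obtained by moving to the left the vertical
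integral of $-(L_\ell'/L_\ell)(\sigma+s)z^s/s^2$, and the error term comes
from the trivial zeros. Integrate over $\sigma\geq1/2+u$. The left side
becomes $\log L_\ell(1/2+u)$. In the sum over $n$, the primes not dividing
$q$ give $P(\ell)$, and all other terms give $O(\log_2X)$. The second term
gives $O(B(\ell)+1)$ by \eqref{eq:logder}. The zeros give at most
\[
 u\sum_\gamma\frac1{u^2+\gamma^2}\int_{1/2+u}^\infty z^{1/2-\sigma}\,d\sigma
 \leq B(\ell)
\]
in absolute value. This proves (i).

To pass from $1/2+u$ to the centre, use \eqref{eq:hadamard} to write
\[
 \frac{\Lambda_\ell(\frac12+us)}{\Lambda_\ell(\frac12+u)}
 =s^m\prod_{\gamma>0}\frac{\gamma^2+u^2s^2}{\gamma^2+u^2}
 =\sum_{j\geq0}e_js^j.
\]
The coefficients $e_j$ are nonnegative and have sum $1$. They vanish unless
$j\equiv r\pmod2$, because $(-1)^m=\epsilon_\Om$. The factor $s^m$ and the
factors with $0<\gamma\leq\eta$ form a polynomial of degree at most $r$ whose
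coefficients have sum $1$. Keeping only the constant term of every other
factor, we obtain
\begin{equation}\label{eq:coefficients}
 1\geq\sum_{j\leq r}e_j
 \geq\prod_{\gamma>\eta}\left(1+\frac{u^2}{\gamma^2}\right)^{-1}
 \geq\exp\{-O(B(\ell)\log_2X)\}.
\end{equation}
For the last step, note that $t=u^2/\gamma^2\ll(\log X)^2$ when
$\gamma>\eta$. In this range $\log(1+t)\ll(\log_2X)\,t/(1+t)$.

Finally, uniformly for $|s|\leq1$,
\[
 \frac{G_\ell(\frac12+u)}{G_\ell(\frac12+us)}=e^{2(1-s)/\nu}(1+O(u)).
\]
By Cauchy's formula, the Taylor coefficients $g_j$ of the left side satisfy
$g_j=e^{2/\nu}(-2/\nu)^j/j!+O(u)$. Thus $g_j$ is positive and $g_j\asymp1$
for even $j\leq r$. Multiply the two series and compare the coefficients of
$s^r$. Only even values of $r-j$ occur, so there is no cancellation in
\[
 \frac{u^rL_\ell^{(r)}(\frac12)}{r!\,L_\ell(\frac12+u)}
 =\sum_{j\leq r}e_jg_{r-j}\asymp\sum_{j\leq r}e_j.
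\]
Assertion (ii) now follows from (i), \eqref{eq:coefficients} and
$\log(1/u)\ll\log_2X$.
\end{proof}

\section{A long resonator with prescribed mean}\label{sec:resonator}

This section takes place in the random model and does not use GRH. The
square of an Euler product is a weight under which the signs remain
independent, so the mean and variance of $P$ are easy to find. The full
product has too many terms for Proposition~\ref{prop:average}. We therefore
truncate it, charging each prime $p$ the amount $\log(p/T)$ in place of
$\log p$, where $T\asymp\log X$. This smaller charge is the source of the
factor $\sqrt{\log_3X}$.

Fix $0<\beta<1/2$ and $0<\nu<1$, and let $P$ be as in \eqref{eq:P}. Put
\[
 T=\beta\log X,\qquad \PP=\{p:T(\log T)^2<p\leq T^2\},\qquad
 h_p=\log(p/T).
\]
For $p\in\PP$ we have $2\log_2T<h_p\leq\log T$. When $X$ is large, these
primes are below $z$ and do not divide $q$.

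\begin{lemma}\label{lem:sigma}
Let $\Sigma=\sum_{p\in\PP}\lambda(p)^2/(ph_p)$. Then
\[
 \Sigma\sim\sum_{p\in\PP}\frac1{ph_p}\sim\frac{\log_2T}{\log T},
 \qquad\text{and hence}\qquad T\Sigma\sim\beta\V(X)^2.
\]
\end{lemma}

\begin{proof}
Apply partial summation to \eqref{eq:rankin} and to the ordinary prime number
theorem, with the decreasing function $1/(t\log t\log(t/T))$. The boundary
errors are $o(1/\log T)$. Both sums are therefore asymptotic to
\[
 \int_{T(\log T)^2}^{T^2}\frac{dt}{t\log t\log(t/T)}
 =\int_{2\log_2T}^{\log T}\frac{dh}{h(h+\log T)}
 =\frac{\log_2T+O(\log_3T)}{\log T}.
\]
The last assertion follows from $\log T\sim\log_2X$ and
$\log_2T\sim\log_3X$.
\end{proof}

\begin{proposition}\label{prop:resonator}
Fix $0<c<2\sqrt\beta$. For large $X$ and every $|v|\leq c\V(X)$, there is a
real polynomial $R$ in the signs $\xi_p$, $p\in\PP$, with $\E R^2=1$ and the
following properties, uniformly in $v$.
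\begin{enumerate}
\item Its coefficients satisfy $\|R\|^2\leq X^{\beta+o(1)}$.
\item Its fourth moment satisfies $\E R^4\ll\exp(2T/\log_2T)$.
\item The biases of the individual signs satisfy
\[
 \sum_{p\in\PP}\frac{|\lambda(p)|\log p}{\sqrt p}\,|\E(R^2\xi_p)|
 \ll\sqrt T\log T.
\]
\item The prime sum is concentrated at $v$, in the sense that
$\E(R^2(P-v)^2)\ll\log_2X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\theta$ with $c/(2\sqrt\beta)<\theta<1$, and let
$\tau_0=\theta\sqrt{T/\Sigma}$. For $|\tau|\leq\tau_0$ and $p\in\PP$, put
\[
 w_p=\frac{\tau\lambda(p)}{\sqrt p\,h_p}.
\]
Since $\tau_0^2\ll T\log T$, we have
\begin{equation}\label{eq:w-bounds}
 \max_{p\in\PP}w_p^2\ll\frac1{\log T},\qquad
 \sum_{p\in\PP}w_p^2h_p=\tau^2\Sigma\leq\theta^2T,\qquad
 \sum_{p\in\PP}w_p^2\leq\frac T{2\log_2T}.
\end{equation}

We first choose $\tau$. The function
\[
 M(\tau)=\sum_{p\in\PP}a_p\frac{2w_p}{1+w_p^2}
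\]
is continuous and odd. Uniformly on $\PP$ we have
$a_p=(1+o(1))\lambda(p)/\sqrt p$, and all terms of $M(\tau_0)$ are
nonnegative. Lemma~\ref{lem:sigma} thus gives
\[
 M(\tau_0)=(2+o(1))\tau_0\Sigma=(2\theta\sqrt\beta+o(1))\V(X)>c\V(X).
\]
By the intermediate value theorem, we may fix $|\tau|\leq\tau_0$ with
$M(\tau)=v$.

In the rest of the proof, $n$ runs over the divisors of $\prod_{p\in\PP}p$.
Write
\[
 w(n)=\prod_{p\mid n}w_p,\qquad h(n)=\sum_{p\mid n}h_p,\qquad
 W=\prod_{p\in\PP}(1+w_p^2)\geq1,
\]
and define the complete and truncated products
\[
 R_*=W^{-1/2}\prod_{p\in\PP}(1+w_p\xi_p),\qquad
 R_0=W^{-1/2}\sum_{h(n)\leq T}w(n)\xi(n).
\]
The monomials $\xi(n)$ are orthonormal. Hence $\E R_*^2=1$ and
$\E R_0^2=1-\delta$, where
\[
 \delta=\E(R_*-R_0)^2=W^{-1}\sum_{h(n)>T}w(n)^2.
\]
We bound $\delta$ by Rankin's method with $s=\log(1/\theta)/\log T$. For
$p\in\PP$ we have $e^{sh_p}\leq1/\theta$, and so
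$e^{sh_p}-1\leq sh_p/\theta$. By \eqref{eq:w-bounds},
\begin{equation}\label{eq:delta}
 \delta\leq e^{-sT}\prod_{p\in\PP}\frac{1+w_p^2e^{sh_p}}{1+w_p^2}
 \leq\exp\left(-sT+\frac s\theta\sum_{p\in\PP}w_p^2h_p\right)
 \leq e^{-(1-\theta)sT}\ll T^{-2}.
\end{equation}
Set $R=(1-\delta)^{-1/2}R_0$. Then $\E R^2=1$, and it suffices to prove the
four estimates for $R_0$.

For (i), insert the factor $e^{(T-h(n))/2}\geq1$ and complete the sum. Since
$e^{-h_p/2}=\sqrt{T/p}$, this gives
\[
 \|R_0\|\leq e^{T/2}\prod_{p\in\PP}\bigl(1+|w_p|e^{-h_p/2}\bigr)
 \leq\exp\left(\frac T2+2\tau_0\sqrt T\sum_{p\in\PP}\frac1{ph_p}\right).
\]
By Lemma~\ref{lem:sigma}, the second term in the exponent is
$O(T\sqrt\Sigma)=o(T)$. As $e^T=X^\beta$, assertion (i) follows.

For (ii), expand the fourth power. Then $W^2\E R_0^4$ is the sum of
$w(n_1)w(n_2)w(n_3)w(n_4)$ over quadruples with $h(n_i)\leq T$ for which
$n_1n_2n_3n_4$ is a square. In a quadruple with square product, each $w_p$
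occurs to an even power. All such terms are nonnegative, whatever the signs
of the $\lambda(p)$, and we may drop the conditions $h(n_i)\leq T$. Therefore
\[
 \E R_0^4\leq\E R_*^4=\prod_{p\in\PP}\frac{1+6w_p^2+w_p^4}{(1+w_p^2)^2}
 \leq\exp\left(4\sum_{p\in\PP}w_p^2\right)
 \leq\exp\left(\frac{2T}{\log_2T}\right).
\]

For (iii), orthogonality gives
\[
 |\E(R_0^2\xi_p)|
 =\frac{2|w_p|}W\sum_{\substack{p\nmid n\\h(np)\leq T}}w(n)^2\leq2|w_p|
 \qquad(p\in\PP).
\]
Since $\log p\leq2\log T$, the sum in (iii) is
$O(\tau_0\Sigma\log T)=O(\sqrt T\log T)$.

For (iv), regard $R_*^2$ as a probability density. It is a product over
primes, so the signs remain independent. The mean of $\xi_p$ becomes
$2w_p/(1+w_p^2)$ if $p\in\PP$, and stays $0$ otherwise. Thus $P$ has mean
$M(\tau)=v$, and
\[
 \E(R_*^2(P-v)^2)\leq\sum_pa_p^2\ll\log_2X.
\]
In the original model, the conditional expectation of $(P-v)^2$ given the
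signs in $\PP$ is at most
\[
 \left(|v|+\sum_{p\in\PP}|a_p|\right)^2+\sum_{p\notin\PP}a_p^2\ll T^2.
\]
The polynomial $R_*-R_0$ depends only on those signs. By \eqref{eq:delta},
\[
 \E\bigl((R_*-R_0)^2(P-v)^2\bigr)\ll\delta T^2\ll1.
\]
The inequality $R_0^2\leq2R_*^2+2(R_*-R_0)^2$ completes the proof.
\end{proof}

\section{Extreme values of the central derivatives}\label{sec:proof}

We now transfer the resonator to the family. The explicit formula shows that
a positive proportion of its weight lies on twists with at most $r$ low
zeros. On most of that part, Lemma~\ref{lem:derivative} determines the size
of the derivative.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<c<c_r$. Since $c_r^2/2=1-4/(2r+3)$, we can choose $\beta$ and $\nu$
with
\begin{equation}\label{eq:parameters}
 \beta>\frac{c^2}4,\qquad \frac4{2r+3}<\nu<1-2\beta.
\end{equation}
If $c<1$, we also require $\beta<1/4$. The lower bound for $\nu$ allows us to
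define $\kappa>0$ by
\begin{equation}\label{eq:kappa}
 \frac2\nu+\frac12=(1-3\kappa)(r+2).
\end{equation}
Let $|v|\leq c\V(X)$, and take $R$ from Proposition~\ref{prop:resonator}. For
a function $F$ on $\Om(X)$, write $\langle F\rangle=\Av(R^2F)$. This linear
functional is nonnegative on nonnegative functions.

Let $F$ be one of the polynomials $1$, $(P-v)^2$ and $Q_x$, where
$X^{\nu/4}\leq x\leq X^\nu$. In each case $\|F\|\ll X^{\nu/2}$, since
$\|P-v\|\ll\sqrt z$ and $\|Q_x\|\ll\sqrt x$. Every monomial $\xi(n)$ of
$R^2F$ has
\[
 \log n\leq\log X+\sum_{p\leq T^2}\log p\ll(\log X)^2,
\]
so $R^2F$ is admissible. Propositions~\ref{prop:average} and
\ref{prop:resonator}(i), together with \eqref{eq:parameters}, give
\[
 \langle F\rangle=\E(R^2F)+O\bigl(X^{\beta+\nu/2-1/2+o(1)}\bigr)
 =\E(R^2F)+o(1).
\]
Note that $\E(R^2\xi_p)=0$ for $p\notin\PP$. Assertions (iii) and (iv) of
Proposition~\ref{prop:resonator} therefore yield
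\begin{equation}\label{eq:three-averages}
 \langle1\rangle=1+o(1),\qquad
 \langle Q_x\rangle=o(\log X),\qquad
 \langle(P-v)^2\rangle\ll\log_2X.
\end{equation}
Averaging Lemma~\ref{lem:explicit}, we obtain the weighted one-level density
\begin{equation}\label{eq:density}
 \langle D_x\rangle=\frac{2\log X}{\log x}+\frac12+o(1),
\end{equation}
uniformly for $X^{\nu/4}\leq x\leq X^\nu$.

We remove three sets of primes from $\Om(X)$. Let $\mathcal B_1$ consist of
those $\ell$ for which $\Lambda_\ell$ has more than $r$ low zeros. The number
of low zeros has the parity of $r$, by \eqref{eq:functional}. On
$\mathcal B_1$ it is thus at least $r+2$. Each low zero contributes $1+o(1)$
to $D_{X^\nu}(\ell)$, because $\eta\log X\to0$. Hence
$D_{X^\nu}\geq(r+2+o(1))\one_{\mathcal B_1}$. By \eqref{eq:kappa} and
\eqref{eq:density},
\begin{equation}\label{eq:B1}
 \langle\one_{\mathcal B_1}\rangle\leq1-3\kappa+o(1).
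\end{equation}

To control $B(\ell)$, we use the inequality
\[
 \int_{1/2}^1\left(\frac{\sin(ty/2)}{ty/2}\right)^2dt\gg\frac1{1+y^2}
 \qquad(y\in\mathbb R).
\]
Indeed, the integral is a positive continuous function of $y$, and for
$|y|\geq1$ it is at least
$4y^{-2}\int_{1/2}^1\sin^2(ty/2)\,dt=y^{-2}(1+O(1/|y|))$. Take $y=\gamma/u$
and sum over the zeros. This gives $B(\ell)\ll\int_{1/2}^1D_{z^t}(\ell)\,dt$.
As $X^{\nu/4}\leq z^t\leq X^{\nu/2}$, we deduce from \eqref{eq:density} that
$\langle B\rangle\ll1$. There is consequently a constant $C_0$ such that the
set $\mathcal B_2=\{\ell:B(\ell)>C_0\}$ satisfies
\begin{equation}\label{eq:B2}
 \langle\one_{\mathcal B_2}\rangle\leq\kappa.
\end{equation}

Lastly, let $\mathcal B_3=\{\ell:|P(\ell)-v|>\log_2X\}$. By
\eqref{eq:three-averages} we have
$\langle\one_{\mathcal B_3}\rangle\ll1/\log_2X$. Let $\mathcal G$ be the
complement of $\mathcal B_1\cup\mathcal B_2\cup\mathcal B_3$ in $\Om(X)$. From
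\eqref{eq:B1} and \eqref{eq:B2} we conclude that
\begin{equation}\label{eq:good}
 \langle\one_{\mathcal G}\rangle\geq2\kappa+o(1)\geq\kappa
\end{equation}
for large $X$, uniformly in $v$. In particular $\mathcal G$ is not empty. For
$\ell\in\mathcal G$, Lemma~\ref{lem:derivative}(ii) shows that
$L_\ell^{(r)}(1/2)>0$ and
\[
 \log L_\ell^{(r)}(\tfrac12)=v+O(\log_2X).
\]
This is assertion (ii). Taking $v=c\V(X)$ gives
\[
 \liminf_{X\to\infty}\frac1{\V(X)}
 \log\max_{\ell\in\Om(X)}L_\ell^{(r)}(\tfrac12)\geq c
\]
for every $c<c_r$, which is assertion (i).

Suppose now that $c<1$, so that $\beta<1/4$. The polynomial $R^4$ is
admissible and $\|R^4\|\leq X^{2\beta+o(1)}$. By
Propositions~\ref{prop:average} and \ref{prop:resonator}(ii),
\[
 \Av(R^4)=\E R^4+o(1)\ll\exp(2T/\log_2T)=X^{(2\beta+o(1))/\log_3X}.
\]
Apply the Cauchy--Schwarz inequality to \eqref{eq:good}. We obtain
\[
 \kappa^2\leq\Av(\one_{\mathcal G})\Av(R^4)
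 \ll\frac{\#\mathcal G\log X}X\,X^{(2\beta+o(1))/\log_3X}.
\]
Since $2\beta<1/2$, it follows that $\#\mathcal G\geq X^{1-1/\log_3X}$ for
large $X$. Every prime in $\mathcal G$ satisfies \eqref{eq:window}, and
assertion (iii) is proved.
\end{proof}

\begin{remark}\label{rem:r-zero}
For $r=0$ the argument would need $2/\nu+1/2<2$, that is, $\nu>4/3$, whereas
\eqref{eq:parameters} forces $\nu<1$. In the family of all fundamental
discriminants with a short weight, Poisson summation permits every $\nu<2$;
see \cite{HeathBrown,RadziwillSound}. It is of no use here, because the
integers occurring in $R$ can exceed every fixed power of $X$. We therefore
do not know whether $L_\ell(1/2)$ itself reaches the size $\exp\{c\V(X)\}$
for some $c>0$, even under GRH.
\end{remark}

\end{document}
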